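\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumitem,array}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\TopMV}{\mathbf{TopMV}}
\newcommand{\Topulg}{\mathbf{Topu\ell G}}
\newcommand{\TopulgM}{\mathbf{Topu\ell G}_{\mathrm{M}}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A short proof of the topological Mundici representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Meng, Shen and Zhang and
independently to Jia, Zhao and Yang, that the topology of any topological
MV-algebra $A$ extends to an $\ell$-group topology on its Mundici group $G$.
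The finest group topology making the inclusion of $A$ in $G$ continuous
contains every topology, whether a group topology or not, for which adding
and subtracting elements of $A$ is jointly continuous. One application of
this observation, combined with an elementary formula for $(x+a)^+$, yields
both the extension property and the continuity of the lattice operations.
We also recover the description of the finest extension as a group
reflection, its coordinate-box neighbourhood base, and the associated
adjunction and equivalence of categories.
\end{abstract}

\begin{keyword}
Topological MV-algebra \sep Topological lattice-ordered group
\sep Mundici equivalence \sep Initial topology
\MSC[2020] 06D35 \sep 06F20 \sep 06F30 \sep 18A40 \sep 22A30
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}
\label{sec-introduction}

Chang's \emph{MV-algebras} \cite{Chang1958} are the algebras of
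\L ukasiewicz logic, and their structure is governed by abelian
\emph{lattice-ordered groups} (\emph{$\ell$-groups}). A strong unit $u$ of
such a group $G$ determines the MV-algebra
\begin{equation}
\label{eq-Gamma}
 \Gamma(G,u)=[0,u],\qquad a\oplus b=(a+b)\wedge u,\qquad \neg a=u-a.
\end{equation}
Mundici \cite{Mundici1986} proved that $\Gamma$ is an equivalence from the
category of abelian $\ell$-groups with a strong unit and unit-preserving
$\ell$-homomorphisms to the category of MV-algebras. Fix a quasi-inverse
$\Xi$, with unit $\eta$. The \emph{Mundici group} of $A$ is
$\Xi A=(G_A,u_A)$, and $\eta_A$ identifies $A$ with $[0,u_A]$.

Suppose now that $(A,\tau)$ is a \emph{topological MV-algebra}
\cite{Hoo1997}, so that $\oplus$ and $\neg$ are continuous. Is $\tau$ induced
by a topology on $G_A$ for which the group and lattice operations are
continuous? The difficulty is that a zero-neighbourhood in a topological group
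contains arbitrarily long sums of small elements, whereas an MV-term has only
a fixed number of arguments.

Ball, Georgescu and Leu\c{s}tean \cite{Ball2002} solved the analogous problem
for convergence structures, but the convergence they obtain on $G_A$ need not
be topological \cite{Meng2026,JiaZhaoYang2026}. The question itself has
recently received two independent affirmative answers. Meng, Shen and Zhang
\cite{Meng2026} topologize the intervals $[-nu_A,nu_A]$, form the final
topology and pass to its group reflection. They recover $\tau$ by a
bounded-output lemma for arbitrary $\ell$-group terms, and then prove lattice
continuity by a telescoping estimate. Jia, Zhao and Yang
\cite{JiaZhaoYang2026} verify in turn two criteria of Jia and Yang
\cite{JiaYang2026}, summability and strong summability. For the first, which
recovers $\tau$, they use truncations to the same intervals, a layer
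decomposition, and a sequence of MV-term maps
$A^{2n+4}\longrightarrow A^{2n}$. Lattice continuity is again a second step.

We obtain both conclusions in one step, without these intervals and without
any representation result for terms. The theorem is proved in the full form
given in \cite[Theorems~4.12 and~5.3, Corollary~4.13]{Meng2026}:
\begin{itemize}
\item For any topological MV-algebra $(A,\tau)$, there is a finest
$\ell$-group topology $\sigma_A$ on $G_A$ with $\sigma_A|_A=\tau$
(Theorem~\ref{thm-representation}).
\item This topology is the group reflection of the bounded-stage final
topology, and it has an explicit base at zero
(Corollaries~\ref{cor-stages} and~\ref{cor-boxes}).
\item The construction is left adjoint to the unit-interval functor, and
makes topological MV-algebras equivalent to Mundici-fine groups
(Theorem~\ref{thm-correspondence}).
\end{itemize}

The argument is arranged as follows. Section~\ref{sec-maximality} defines
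$\sigma_A$ as a group topology and proves a maximality property:
\begin{itemize}
\item If $\rho$ is any topology on $G_A$ for which the map
$G_A\times A\times A\longrightarrow G_A$, $(x,a,b)\mapsto x+a-b$, is
continuous, then $\rho\subseteq\sigma_A$ (Lemma~\ref{lem-maximality}).
\end{itemize}
Since $\rho$ need not be a group topology, we may take it to be the initial
topology of the very maps whose continuity is wanted, together with their
translates. Section~\ref{sec-reconstruction} does this, checking the
hypothesis by a two-line computation. Section~\ref{sec-correspondence}
derives the categorical statements, and Section~\ref{sec-summary} sets the
steps beside those they replace.

The ingredients have the following sources. The finite-sum description of the
finest group topology in which a filter converges to zero is due to Zelenyuk
and Protasov \cite{Zelenyuk1991} (see also \cite{Bergman2015}); versions of it
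on $G_A$ are used in \cite{JiaYang2026,JiaZhaoYang2026,Meng2026}. The
recursion in Lemma~\ref{lem-maximality} is an abstract form of the one in
Step~1 of \cite[Lemma~4.6]{Meng2026}. The translated truncations and the
second identity of Lemma~\ref{lem-carry} appear in
\cite[Lemma~7.4]{Meng2026}, where that identity is deduced from
\cite{Ball2002} and applied to separate continuity. The first identity is a
variant of the formula $d^+-c^+=(d-c)\wedge d^+$ $(c\leq d)$ recorded in
\cite{JiaYang2026}. The deductions made after
Theorem~\ref{thm-representation} adapt arguments of \cite{Meng2026}. What we
add is the formulation of maximality beyond group topologies, and its
application to truncations and positive parts simultaneously.

\section{The group topology \texorpdfstring{$\sigma_A$}{sigma\_A}
and its maximality}
\label{sec-maximality}

All groups are abelian, and no separation axiom is assumed. In an
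$\ell$-group we write $x^+=x\vee0$. We use the following elementary facts
\cite[Chapter~XIII]{Birkhoff1967}: the lattice is distributive, translations
preserve $\vee$ and $\wedge$, inversion interchanges them, and
\[
 x=x^++(x\wedge0)=x^+-(-x)^+.
\]
An element $u\geq0$ is a \emph{strong unit} if the intervals $[-nu,nu]$
$(n\geq1)$ cover the group. An \emph{$\ell$-group topology} is a group
topology for which $\vee$ and $\wedge$ are jointly continuous.

In this section and the next, $(A,\tau)$ is a topological MV-algebra,
$\Xi A=(G,u)$ and $A=[0,u]$. As a space, $A$ always carries $\tau$. Besides
the operations \eqref{eq-Gamma}, we need the continuous operation
\[
 a\odot b=\neg(\neg a\oplus\neg b)=(a+b-u)^+.
\]

\begin{defn}
Let $\rho$ be a topology on $G$.
\begin{itemize}
\item As in \cite{Meng2026}, if $\rho$ is an $\ell$-group topology, it is
\emph{admissible} when $\rho|_A\subseteq\tau$, and an \emph{$\ell$-group
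extension of $\tau$} when $\rho|_A=\tau$.
\item We call $\rho$ \emph{interval-compatible} if the map
\[
 (G,\rho)\times A\times A\longrightarrow(G,\rho),\qquad
 (x,a,b)\mapsto x+a-b,
\]
is continuous. Here $\rho$ is not required to be a group topology.
\end{itemize}
\end{defn}

For a sequence $\mathcal W=(W_n)_{n\geq1}$ of open zero-neighbourhoods in
$A$, put
\begin{equation}
\label{eq-base}
 N(\mathcal W)=\bigcup_{k\geq1}\ \sum_{n=1}^k(W_n-W_n),
\end{equation}
where sums and differences of sets are formed elementwise in $G$. The union
is increasing, since $0\in W_n-W_n$.

\begin{lem}
\label{lem-group-topology}
The sets $N(\mathcal W)$ form a zero-neighbourhood base for a group topology
$\sigma_A$ on $G$, and the inclusion $A\longrightarrow(G,\sigma_A)$ is
continuous.
\end{lem}

\begin{proof}
These sets are symmetric and contain $0$, and termwise intersection of
sequences shows that they form a filter base. If $V_n=W_{2n-1}\cap W_{2n}$,
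then $N(\mathcal V)+N(\mathcal V)\subseteq N(\mathcal W)$: use the odd indices
for one summand and the even indices for the other. These are the usual
conditions for a zero-neighbourhood base of a group topology on an abelian
group \cite[Chapter~III, \S1.2]{Bourbaki1966}.

Fix $b\in A$ and $\mathcal W$. For $a\in A$,
\[
 a-b=(a-b)^+-(b-a)^+=(a\odot\neg b)-(b\odot\neg a).
\]
Both terms on the right are continuous $A$-valued functions of $a$ that
vanish at $a=b$. Hence $a-b\in W_1-W_1\subseteq N(\mathcal W)$ for all $a$ in
a neighbourhood of $b$.
\end{proof}

\begin{lem}[Maximality]
\label{lem-maximality}
Every interval-compatible topology $\rho$ on $G$ is contained in $\sigma_A$.
In particular, $\sigma_A$ contains every group topology $\rho$ with
$\rho|_A\subseteq\tau$.
\end{lem}

\begin{proof}
Let $x\in O_0\in\rho$. By continuity at $(x,0,0)$, choose recursively
$\rho$-open neighbourhoods $O_n$ of $x$ and open zero-neighbourhoods $W_n$ in
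$A$ such that
\[
 O_n+W_n-W_n\subseteq O_{n-1}\qquad(n\geq1).
\]
Induction on $k$ gives $O_k+\sum_{n=1}^k(W_n-W_n)\subseteq O_0$. Since $x$
lies in every $O_k$, we obtain $x+N(\mathcal W)\subseteq O_0$. Thus
$O_0\in\sigma_A$. The last assertion follows because a group topology making
the inclusion of $A$ continuous is interval-compatible.
\end{proof}

\section{From maximality to topological
\texorpdfstring{$\ell$}{l}-group reconstruction}
\label{sec-reconstruction}

Two maps must be shown to be $\sigma_A$-continuous. The positive part gives
the lattice operations, and the truncation
\[
 \pi\colon G\longrightarrow A,\qquad \pi(x)=(x\wedge u)\vee0=x^+\wedge u,
\]
recovers $\tau$, because it is the identity on $A$.

\subsection{The representation theorem}

When an element of $A$ is added to the argument, both maps change by the same
element of $A$, one through $+$ and the other through $\oplus$.

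\begin{lem}[Carry identities]
\label{lem-carry}
Let $x\in G$ and $a\in A$, and put $c=\pi(x+u)\odot a$. Then
\[
 (x+a)^+=x^++c,\qquad \pi(x+a)=\pi(x)\oplus c.
\]
\end{lem}

\begin{proof}
Since $\pi(x+u)-u=(x\wedge0)\vee(-u)$ and $a-u\leq0$, we have
$c=((x\wedge0)+a)\vee0$. As $a,c\geq0$, it follows that
\begin{align*}
 x^++c&=(x+a)\vee x\vee0=(x+a)^+,\\
 \pi(x)\oplus c&=(x^++c)\wedge(u+c)\wedge u=(x+a)^+\wedge u=\pi(x+a).
 \qedhere
\end{align*}
\end{proof}

\begin{thm}[Topological Mundici representation theorem]
\label{thm-representation}
For every topological MV-algebra $(A,\tau)$, the topology $\sigma_A$ is an
$\ell$-group topology with $\sigma_A|_A=\tau$. Thus $\eta_A$ is a
homeomorphism onto the unit interval of $(G,u,\sigma_A)$. Moreover,
$\sigma_A$ is the largest admissible $\ell$-group topology, and hence the
finest $\ell$-group extension of $\tau$.
\end{thm}

\begin{proof}
Let $\rho$ be the initial topology on $G$ for the maps
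\begin{align*}
 p_g&\colon G\longrightarrow(G,\sigma_A),& p_g(x)&=(x+g)^+,\\
 t_g&\colon G\longrightarrow(A,\tau),& t_g(x)&=\pi(x+g),
\end{align*}
where $g$ ranges over $G$. Translations are $\rho$-continuous, since
$p_g(x+h)=p_{g+h}(x)$ and $t_g(x+h)=t_{g+h}(x)$.

Lemma~\ref{lem-carry}, applied to $x+g$, gives
\begin{equation}
\label{eq-step}
 p_g(x+a)=p_g(x)+\bigl(t_{g+u}(x)\odot a\bigr),\qquad
 t_g(x+a)=t_g(x)\oplus\bigl(t_{g+u}(x)\odot a\bigr).
\end{equation}
The right-hand sides are continuous maps from $(G,\rho)\times A$ to
$(G,\sigma_A)$ and $(A,\tau)$, respectively, by continuity of $\odot$ and
$\oplus$ and by Lemma~\ref{lem-group-topology}. By initiality,
$(x,a)\mapsto x+a$ is continuous from $(G,\rho)\times A$ to $(G,\rho)$. Since
\[
 x+a-b=\bigl((x+a)+\neg b\bigr)-u,
\]
the topology $\rho$ is interval-compatible. Lemma~\ref{lem-maximality} yields
$\rho\subseteq\sigma_A$.

Consequently $p_0$ and $t_0=\pi$ are continuous on $(G,\sigma_A)$. Continuity
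of $p_0$ makes
\[
 x\vee y=y+(x-y)^+\quad\text{and}\quad x\wedge y=x-(x-y)^+
\]
jointly continuous. Continuity of $\pi$ gives
$U=A\cap\pi^{-1}(U)\in\sigma_A|_A$ for each $U\in\tau$, while
$\sigma_A|_A\subseteq\tau$ by Lemma~\ref{lem-group-topology}. Finally,
$\sigma_A$ contains every admissible topology by Lemma~\ref{lem-maximality}.
\end{proof}

In \cite{Meng2026} the \emph{Mundici topology} is defined as the largest
admissible $\ell$-group topology, so it coincides with our $\sigma_A$.

\begin{rem}
The auxiliary topology $\rho$ is never shown to be a group topology. Indeed,
the initial topology of the maps $t_g$ alone can fail to be one
\cite[Example~3.7]{Meng2026}. Interval compatibility asks only for one
summand from $A$ at a time, which is what \eqref{eq-step} provides. Sums of
arbitrary length are handled once, in Lemma~\ref{lem-maximality}, where the
order plays no role.
\end{rem}

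\subsection{Bounded stages and coordinate boxes}

The representation theorem is now proved, with the explicit base
\eqref{eq-base}. We next deduce the other descriptions of $\sigma_A$ given in
\cite[Corollary~4.13]{Meng2026}.

For $k\in\mathbb Z$, let $\pi_k=t_{-ku}$. For $n\geq1$, give the
\emph{bounded stage} $I_n=[-nu,nu]$ the initial topology $\tau_n$ of the maps
$\pi_k\colon I_n\longrightarrow A$ with $-n\leq k<n$. Let $\kappa_A$ be the
initial topology on $G$ of all the $t_g$, and let $\lambda_A$ be the final
topology of the inclusions $(I_n,\tau_n)\longrightarrow G$. Since
$\pi(y)=y^+-(y^+-u)^+=y^+-(y-u)^+$, we have
$\pi_k(x)=(x-ku)^+-(x-(k+1)u)^+$, and summation gives
\begin{equation}
\label{eq-coordinates}
 x=\sum_{k=-n}^{n-1}\pi_k(x)-nu\qquad(x\in I_n).
\end{equation}

\begin{cor}[Group reflection]
\label{cor-stages}
One has $\kappa_A\subseteq\sigma_A\subseteq\lambda_A$, and all three
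topologies restrict to $\tau_n$ on $I_n$ and to $\tau$ on $A$. Furthermore,
$\sigma_A$ is the finest group topology contained in $\lambda_A$.
\end{cor}

\begin{proof}
The maps $t_g$ are $\sigma_A$-continuous by
Theorem~\ref{thm-representation}, so $\kappa_A\subseteq\sigma_A$. By
\eqref{eq-coordinates} and Lemma~\ref{lem-group-topology}, each inclusion
$(I_n,\tau_n)\longrightarrow(G,\sigma_A)$ is continuous, so
$\sigma_A\subseteq\lambda_A$. Hence
\[
 \tau_n\subseteq\kappa_A|_{I_n}\subseteq\sigma_A|_{I_n}
 \subseteq\lambda_A|_{I_n}\subseteq\tau_n,
\]
the outer inclusions holding by definition. As $A\subseteq I_1$, all three
topologies restrict to $\sigma_A|_A=\tau$. A group topology
$\theta\subseteq\lambda_A$ therefore satisfies $\theta|_A\subseteq\tau$, and
Lemma~\ref{lem-maximality} gives $\theta\subseteq\sigma_A$.
\end{proof}

Put $\delta_k=\pi_k$ for $k\geq0$ and $\delta_k=\neg\pi_k$ for $k<0$. If
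$x\in I_n$, then $\delta_k(x)=0$ unless $-n\leq k<n$. So
\eqref{eq-coordinates} expresses every $x\in G$ as the finite signed sum
\begin{equation}
\label{eq-deviations}
 x=\sum_{k\geq0}\delta_k(x)-\sum_{k<0}\delta_k(x).
\end{equation}
A family $(U_k)_{k\in\mathbb Z}$ of open zero-neighbourhoods in $A$
determines the \emph{symmetric coordinate box} $Q\cap(-Q)$, where
$Q=\bigcap_k\delta_k^{-1}(U_k)$.

\begin{cor}[Coordinate-box base]
\label{cor-boxes}
As $(B_i)_{i\geq1}$ runs through the sequences of symmetric coordinate boxes,
the sets $O(B_1,B_2,\ldots)=\bigcup_{n\geq1}(B_1+\cdots+B_{2n})$ form a
zero-neighbourhood base for $\sigma_A$.
\end{cor}

\begin{proof}
For $a\in A$ we have $\delta_0(a)=\delta_{-1}(-a)=a$, and all other values
$\delta_k(\pm a)$ are $0$. So the box determined by $(U_k)_k$ contains
$\pm(U_0\cap U_{-1})$. Given $(B_i)_i$, we can thus choose open
zero-neighbourhoods $W_n$ in $A$ with $W_n\subseteq B_{2n-1}$ and
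$-W_n\subseteq B_{2n}$. Then $N(\mathcal W)\subseteq O(B_1,B_2,\ldots)$.

Conversely, given $\mathcal W$, take an injection
$e\colon\mathbb N_{\geq1}\times\mathbb Z\longrightarrow\mathbb N_{\geq1}$, and
let $B_i$ be the box determined by $(W_{e(i,k)})_k$. By
\eqref{eq-deviations}, an element of $O(B_1,B_2,\ldots)$ is a finite signed
sum with at most one term from each $W_{e(i,k)}$. It therefore lies in
$N(\mathcal W)$.
\end{proof}

\section{The topological Mundici adjunction and correspondence}
\label{sec-correspondence}

Let $\TopMV$ be the category of topological MV-algebras and continuous
MV-homomorphisms. Let $\Topulg$ be the category of triples $(H,v,\theta)$,
where $H$ is an abelian $\ell$-group with strong unit $v$ and $\ell$-group
topology $\theta$; its morphisms are the continuous unit-preserving
$\ell$-homomorphisms. Put
\[
 \Gamma_t(H,v,\theta)=([0,v],\theta|_{[0,v]}),\qquad
 \Xi_t(A,\tau)=(G_A,u_A,\sigma_A),
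\]
and let $\Gamma_t$ and $\Xi_t$ act on morphisms as $\Gamma$ and $\Xi$ do. By
\eqref{eq-Gamma}, $\Gamma_t$ is a functor $\Topulg\longrightarrow\TopMV$.
Following \cite{Meng2026}, call $(H,v,\theta)$ \emph{Mundici-fine} if
$\theta$ is the finest $\ell$-group extension of $\theta|_{[0,v]}$, and write
$\TopulgM$ for the full subcategory of such objects.

\begin{thm}[Topological Mundici correspondence]
\label{thm-correspondence}
The assignment $\Xi_t$ is a fully faithful left adjoint of $\Gamma_t$. Its
essential image is $\TopulgM$, which is therefore replete and coreflective in
$\Topulg$, and
\[
 \TopMV\simeq\TopulgM.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm-representation}, $\Xi_t(A,\tau)$ belongs to $\Topulg$.
Let $(H,v,\theta)\in\Topulg$. By Mundici's theorem, $h\mapsto h|_A$ is a
natural bijection from unit-preserving $\ell$-homomorphisms
$G_A\longrightarrow H$ to MV-homomorphisms $A\longrightarrow[0,v]$. If $h$ is
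$\sigma_A$-continuous, then $h|_A$ is $\tau$-continuous. Conversely, if
$h|_A$ is $\tau$-continuous, then $\{h^{-1}(U):U\in\theta\}$ is a group
topology whose restriction to $A$ is contained in $\tau$. By
Lemma~\ref{lem-maximality} it is contained in $\sigma_A$, so $h$ is
continuous. Taking $(H,v,\theta)$ to be a value of $\Xi_t$ shows that $\Xi_t$
is a functor, and the general case gives $\Xi_t\dashv\Gamma_t$.

The unit $\eta$ is invertible by Theorem~\ref{thm-representation}. A left
adjoint with invertible unit is fully faithful, and its essential image is
the coreflective subcategory of objects at which the counit is invertible
\cite[Sections~IV.3--IV.4]{MacLane1998}. Put $B=\Gamma_t(H,v,\theta)$, and
identify $G_B$ with $H$ by the algebraic counit. The topological counit
becomes the identity map $(H,\sigma_B)\longrightarrow(H,\theta)$. It is
invertible exactly when $\theta=\sigma_B$, which by
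Theorem~\ref{thm-representation} means that $(H,v,\theta)$ is Mundici-fine.
\end{proof}

\section{Summary}
\label{sec-summary}

The representation theorem rests on three elementary lemmas and one initial
topology. Lemma~\ref{lem-group-topology} supplies a group topology,
Lemma~\ref{lem-maximality} supplies a test for continuity of maps out of it,
and Lemma~\ref{lem-carry} shows that the translated truncations and positive
parts pass this test together. Table~\ref{tab-comparison} lists the steps of
the earlier proofs that are replaced. The supplementary results of
\cite{Meng2026} on $k_\omega$, locally convex and quasitopological
MV-algebras are not treated here.

\begin{table}[!htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.14\textwidth}
                  >{\raggedright\arraybackslash}p{0.27\textwidth}
                  >{\raggedright\arraybackslash}p{0.27\textwidth}
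                  >{\raggedright\arraybackslash}p{0.22\textwidth}@{}}
\hline
Task & Meng, Shen and Zhang \cite{Meng2026} &
Jia, Zhao and Yang \cite{JiaZhaoYang2026} & This paper\\
\hline
Recovering $\tau$ &
Stage topologies, coordinate boxes, normal forms of terms and the
bounded-output lemma &
Summability, through truncations, layers and MV-term maps of growing arity &
The inclusion $\rho\subseteq\sigma_A$ in the proof of
Theorem~\ref{thm-representation}\\
Lattice continuity &
Further uses of the bounded-output lemma and a telescoping estimate &
Strong summability, established as a second step &
The same inclusion\\
\hline
\end{tabular}
\caption{The two tasks in the representation theorem.}
\label{tab-comparison}
\end{table}

\begin{thebibliography}{99}

\bibitem{Ball2002}
R.~N. Ball, G.~Georgescu, and I.~Leu\c{s}tean.
Cauchy completions of MV-algebras.
\emph{Algebra Universalis}, 47:367--407, 2002.

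\bibitem{Bergman2015}
G.~M. Bergman.
On group topologies determined by families of sets.
\emph{Mat. Stud.}, 43:115--128, 2015.

\bibitem{Birkhoff1967}
G.~Birkhoff.
\emph{Lattice Theory}.
American Mathematical Society, third edition, 1967.

\bibitem{Bourbaki1966}
N.~Bourbaki.
\emph{General Topology, Part 1}.
Hermann and Addison-Wesley, 1966.

\bibitem{Chang1958}
C.~C. Chang.
Algebraic analysis of many valued logics.
\emph{Trans. Amer. Math. Soc.}, 88:467--490, 1958.

\bibitem{Hoo1997}
C.~S. Hoo.
Topological MV-algebras.
\emph{Topology Appl.}, 81:103--121, 1997.

\bibitem{JiaYang2026}
Y.~Jia and Y.~Yang.
Topological lifting of Mundici equivalence and Di Nola--Lettieri equivalence.
arXiv:2611.10087, 2026.

\bibitem{JiaZhaoYang2026}
Y.~Jia, X.~Zhao, and Y.~Yang.
Topological Mundici adjunction and its applications.
arXiv:2611.09608, 2026.

\bibitem{MacLane1998}
S.~Mac~Lane.
\emph{Categories for the Working Mathematician}.
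Springer, second edition, 1998.

\bibitem{Meng2026}
Y.~Meng, L.~Shen, and D.~Zhang.
A topological Mundici representation theorem.
arXiv preprint, November 2026.

\bibitem{Mundici1986}
D.~Mundici.
Interpretation of AF $C^*$-algebras in \L ukasiewicz sentential calculus.
\emph{J. Funct. Anal.}, 65:15--63, 1986.

\bibitem{Zelenyuk1991}
E.~G. Zelenyuk and I.~V. Protasov.
Topologies on abelian groups.
\emph{Math. USSR-Izv.}, 37:445--460, 1991.

\end{thebibliography}

\end{document}
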